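\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Maximal subbundles of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a very general rank $2$ bundle, of any degree, on a very general curve of genus $g\geq 2$. The symmetric powers of $E$ are known to be stable. We prove that they are uniformly stable: for every $n$ and every nonzero proper subbundle of $\Sym^n E$, the slope of the quotient exceeds the slope of the subbundle by at least $(g-1)/3$. This is optimal up to the factor $3$. For $n\geq 6k^2(g-1)$ we find the exact degree of a maximal rank $k$ subbundle of $\Sym^n E$. It is the same as for a general bundle of the same rank and degree as $\Sym^nE$. We deduce a vanishing theorem for all semistable twists of bounded rank, and we determine the minimal Euler characteristic of a stable pair on the total space of a sufficiently negative $E$ in the corresponding curve classes.
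\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the degree of a maximal subbundle of $\Sym^n E$, where $E$ is a rank $2$, degree $d$ bundle on a smooth projective curve $C$ of genus $g\geq 2$. Gillam \cite{Gil} showed that the stable pairs theory of the total space of $E$ in class $2[C]$ recovers the count of maximal line subbundles of $E$, and pointed to the Quot schemes of the bundles $\Sym^n E$ as the relevant spaces in higher classes. The enumerative reading in class $2[C]$ starts from a classical fact: for general $E$, a Quot scheme of negative expected dimension is empty. One would like to know the same for $\Sym^nE$.

For a bundle $V$ of rank $N$, the \emph{Segre invariant} $s_k(V)$ is the minimum of $k\deg V-N\deg S$ over the rank $k$ subbundles $S\subset V$. A general $V$ satisfies $s_k(V)\geq (g-1)k(N-k)$ by a dimension count \cite{Lan}. Hirschowitz \cite{Hir}, \cite{CH} proved that no bundle does better, apart from rounding, and Holla \cite{Hol} counted the maximal subbundles of a general $V$. The dimension count does not apply to $\Sym^nE$. With $N=n+1$, these bundles depend on $4g-3$ parameters inside a moduli space of dimension $N^2(g-1)+1$.

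It follows from the Narasimhan--Seshadri theorem that all the $\Sym^nE$ are stable when $E$ is very general (cf.\ \cite[I.10]{Har}); the bundles for which this fails are studied by Kim \cite{Kim}. Stability says only that $s_k>0$. The case $k=1$ concerns curves on the ruled surface $\PP E$, whose Hilbert schemes were considered by Friedman and Morgan \cite{FM}. Our interest is in subbundles of arbitrary rank, for which I know of no earlier bound of the order of $(g-1)k(N-k)$.

Put $\ell=\min(k,N-k)$, and let $c=1$ if $d$ is even and $c=4$ if $d$ is odd. The main result, Theorem~\ref{thm:main}, says that a very general pair $(C,E)$ satisfies
\[
s_k(\Sym^nE)\ \geq\ \frac{N}{N+c\ell}\,(g-1)k(N-k)\qquad\text{for all } 1\leq k\leq n .
\]
The first factor is at least $2/3$ in even degree and at least $1/3$ in odd degree, and it tends to $1$ when $\ell/N\to0$. When $n\geq 6k^2(g-1)$ there is no loss at all. In that range the largest degree of a rank $k$ subbundle of $\Sym^nE$ is exactly
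\[
\lfloor knd/2\rfloor-k(g-1),
\]
so a Quot scheme of rank $k$ subsheaves is nonempty precisely when its expected dimension is nonnegative (Theorem~\ref{thm:exact}). A vanishing theorem follows (Corollary~\ref{cor:vanishing}), and the application to stable pairs is in \S\ref{section:pairs}. I do not determine the exact value of $s_k(\Sym^nE)$ for all $k$. The example in \S\ref{section:loss} shows where the method stops short of this.

The proof degenerates $C$ to a union of rational curves on each of which $E$ is trivial. A subsheaf of $\Sym^nE$ then gives one rational curve in a Grassmannian of binary forms for each component. We replace each of these curves by its span, a device due to Buch \cite{Buc}, and bound the ramification of the span by the Pl\"ucker formula, as Eisenbud and Harris do for linear series \cite{EH}. Sending the gluing maps to infinity forces ramification at the nodes, and comparing the two estimates gives the theorem. The same degeneration of the gluing appears, for trees of rational curves, in work of Speyer \cite{Spe}. To reach odd degree we run the argument equivariantly for the Klein four group. Uniform stability is an analogue for curves of dimension expansion in linear algebra. That point of view on stability is due to Reineke \cite{Rei}, and Wronskian methods were used to build dimension expanders by Forbes and Guruswami \cite{FG}.

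\subsection*{Conventions}
The ground field is $\CC$, and $g\geq2$. The pairs $(C,E)$, with $C$ smooth of genus $g$ and $E$ of rank $2$ and degree $d$, form a smooth irreducible algebraic stack $\mathcal B_{g,d}$. A pair is \emph{very general} if it lies outside a countable union of proper closed substacks. We write $\mu$ for slope. Whenever $\Sym^n$ is under discussion, $N=n+1$.

\section{Quot schemes}

\subsection{Segre invariants}
Let $X$ be a connected projective curve with at worst nodes, and let $V$ be a rank $N$ bundle on $X$. A subsheaf $S\subset V$ \emph{has rank $k$} if it has rank $k$ on every component. For $0<k<N$ put
\[
s_k(V):=\min\{\,k\chi(V)-N\chi(S)\ :\ S\subset V\text{ of rank }k\,\}.
\]
This number is unchanged when $V$ is tensored with a line bundle.

Suppose $X=C$ is smooth of genus $g$. Then the minimum is attained by subbundles, and
\begin{equation}\label{gap}
k\chi(V)-N\chi(S)=k\deg V-N\deg S=k(N-k)\bigl(\mu(V/S)-\mu(S)\bigr).
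\end{equation}
In particular $s_k(V)\equiv k\deg V \pmod N$ and $s_k(V)=s_{N-k}(V^\lor)$. The scheme $\Quot^{k,e}V$ of subsheaves of rank $k$ and degree $e$ is nonempty if and only if $k\deg V-Ne\geq s_k(V)$. Its expected dimension is
\[
k\deg V-Ne-(g-1)k(N-k).
\]

\begin{thm}[Hirschowitz \cite{Hir}; see also \cite{CH}]\label{thm:hirschowitz}
Every rank $N$ bundle $V$ on a smooth curve of genus $g\geq 2$ satisfies
\[
s_k(V)\leq (g-1)k(N-k)+N-1 .
\]
\end{thm}

Given the congruence, there is therefore only one possible value of $s_k(V)$ that is at least $(g-1)k(N-k)$. We call it the \emph{generic value}, since it is the value for a general bundle \cite{Lan}.

Because $(\Sym^nE)^\lor\cong\Sym^nE\otimes(\det E)^{-n}$ for $E$ of rank $2$, we have
\begin{equation}\label{duality}
s_k(\Sym^nE)=s_{N-k}(\Sym^nE).
\end{equation}

\subsection{Semicontinuity}

\begin{lem}\label{lem:semicontinuity}
\begin{enumerate}
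\item For fixed $n$, $k$ and $s$, the locus in $\mathcal B_{g,d}$ where $s_k(\Sym^nE)\geq s$ is open.
\item Let $\mathcal X\to\Spec\CC[[t]]$ be a flat projective family of curves with nodal special fiber $X$ and smooth geometric generic fiber $Y$. For any bundle $\mathcal V$ on $\mathcal X$ we have $s_k(\mathcal V|_Y)\geq s_k(\mathcal V|_X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The complement of the locus in (1) is the image of one relative Quot scheme, which is proper over the base.

For (2), take a maximal rank $k$ subbundle of $\mathcal V|_Y$. After a finite base change, which does not alter $X$, it is defined over the generic point. Its quotient then extends to a quotient $\mathcal Q$ of $\mathcal V$ that is flat over the base. The kernel of $\mathcal V\to\mathcal Q$ restricts to a subsheaf of $\mathcal V|_X$ with the same Euler characteristic as the given subbundle. At the generic point of a component of $X$, the local ring of $\mathcal X$ is a discrete valuation ring uniformized by a parameter on the base. So $\mathcal Q$ is free there, and the subsheaf has rank $k$ on every component.
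\end{proof}

\section{Binary forms}

Let $U=H^0(\PP^1,\O(1))$ and $U_n=\Sym^nU$, so $\dim U_n=N$.

\subsection{Ramification}
Let $A\subset U_n$ be a subspace of dimension $a$. Its nonzero elements have exactly $a$ distinct orders of vanishing $o_1<\dots<o_a$ at a point $p\in\PP^1$. The \emph{weight} of $A$ at $p$ is
\[
w_p(A):=o_1+\dots+o_a-\binom a2\ \geq 0 .
\]
Choose a basis $x,y$ of $U$ with $x(p)=0$. Let $P_I$, for $I\subset\{0,\dots,n\}$ of size $a$, be the Pl\"ucker coordinates of $A$ in the basis $x^jy^{n-j}$, and write $\|I\|$ for the sum of the elements of $I$. Putting a basis of $A$ in echelon form shows that
\begin{equation}\label{weight}
w_p(A)=\min\{\,\|I\| : P_I\neq0\,\}-\binom a2 .
\end{equation}

\begin{lem}\label{lem:weights}
Let $A\subset W\subset U_n$ be subspaces of dimensions $a$ and $u$. Then
\begin{enumerate}
\item $\sum_{p}w_p(W)=u(N-u)$;
\item $w_p(A)\leq w_p(W)+a(u-a)$ for every $p$.
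\end{enumerate}
\end{lem}

\begin{proof}
The first statement is the Pl\"ucker formula. The Wronskian of a basis of $W$ is a nonzero binary form of degree $u(N-u)$, and it vanishes to order $w_p(W)$ at $p$.

The vanishing orders of $W$ at $p$ consist of those of $A$ and $u-a$ further distinct nonnegative integers. Hence
\[
w_p(W)\geq w_p(A)+\binom a2+\binom{u-a}2-\binom u2=w_p(A)-a(u-a). \qedhere
\]
\end{proof}

\begin{lem}\label{lem:vertex}
Let $p_1,\dots,p_m\in\PP^1$ be distinct, and let $A_1,\dots,A_m$ be $k$-dimensional subspaces of a $(k+b)$-dimensional subspace $W\subset U_n$. Then
\[
\sum_{i=1}^m w_{p_i}(A_i)\leq k(N-k)+Nb+b\bigl((m-2)k-b\bigr).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:weights} the left side is at most $(k+b)(N-k-b)+mkb$, which equals the right side.
\end{proof}

\subsection{Gluing}
Let $\KK$ be the field of Puiseux series in $\tau$. It is algebraically closed and carries a valuation $\operatorname{val}$ with $\operatorname{val}\tau=1$. Since flag varieties are proper, every subspace $A\subset U_n\otimes\KK$ has a limit $A^0\subset U_n$ at $\tau=0$, and passing to the limit preserves dimensions and inclusions. The nonzero Pl\"ucker coordinates of $A^0$ are indexed by those $I$ for which $\operatorname{val}P_I(A)$ is minimal.

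Let $(x,y)$ and $(x',y')$ be bases of $U$, and let $p$ and $p'$ be the zeros of $x$ and $x'$. Define $\gamma\in GL(U\otimes\KK)$ by
\begin{equation}\label{gamma}
\gamma(x)=\tau y',\qquad \gamma(y)=x' .
\end{equation}
We use the same letter for the induced automorphism of $U_n\otimes\KK$.

\begin{lem}\label{lem:edge}
Let $A,B\subset U_n\otimes\KK$ be $k$-dimensional subspaces with $\dim(\gamma A+B)\leq k+\delta$, where $0\leq\delta\leq k$. Then
\[
w_p(A^0)+w_{p'}(B^0)\geq k(N-k)-N\delta .
\]
\end{lem}

\begin{proof}
Put $a=k-\delta$, and choose $D\subset A$ of dimension $a$ with $\gamma D\subset B$. Let $P_I$ be the Pl\"ucker coordinates of $D$ in the basis $x^jy^{n-j}$. Since $\gamma(x^jy^{n-j})=\tau^j(x')^{n-j}(y')^j$, the Pl\"ucker coordinate of $\gamma D$ with index $\{n-j:j\in I\}$, in the basis $(x')^j(y')^{n-j}$, is $\pm\tau^{\|I\|}P_I$.

Choose $I$ minimizing $\operatorname{val}P_I$, and $J$ minimizing $\operatorname{val}P_J+\|J\|$. Then
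\[
\operatorname{val}P_J+\|J\|\leq\operatorname{val}P_I+\|I\|\leq\operatorname{val}P_J+\|I\|,
\]
so $\|J\|\leq\|I\|$ for all such choices. By \eqref{weight} we can make the choices so that
\[
w_p(D^0)=\|I\|-\binom a2,\qquad w_{p'}((\gamma D)^0)=an-\|J\|-\binom a2 .
\]
The sum of these two weights is therefore at least $an-a(a-1)=a(N-a)$. Now apply Lemma~\ref{lem:weights}(2) to $D^0\subset A^0$ and to $(\gamma D)^0\subset B^0$:
\[
w_p(A^0)+w_{p'}(B^0)\geq a(N-a)-2a\delta=k(N-k)-N\delta+\delta^2. \qedhere
\]
\end{proof}

\section{Graph curves}

\begin{defn}
A \emph{graph curve} of valence $m\geq3$ is a connected nodal curve $X$ whose components $X_v$ are smooth and rational, each containing exactly $m$ nodes. A \emph{framing} of $X$ consists of an ordering $(h,h')$ of the two branches at each node $q$, and a basis $(x_h,y_h)$ of $U$ for every branch $h$. We require that the zeros $p_h$ of the forms $x_h$ be distinct as $h$ runs over the $m$ branches on any one component.
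\end{defn}

Put $c=m-2$. If $X$ has $\nu$ components and arithmetic genus $G$, then
\begin{equation}\label{genus}
G-1=\#\{\text{nodes}\}-\nu=c\nu/2 .
\end{equation}
Given a framing and a number $\tau\in\CC^*$, define $\gamma_q(\tau)\in GL(U)$ by $x_h\mapsto\tau y_{h'}$ and $y_h\mapsto x_{h'}$, as in \eqref{gamma}. Let $E_\tau$ be the rank $2$ bundle on $X$ obtained from the bundles $U\otimes\O_{X_v}$ by using $\gamma_q(\tau)$ to identify the fiber at $h$ with the fiber at $h'$.

\begin{prop}\label{prop:graph}
Fix $1\leq k\leq n$. For all but finitely many $\tau\in\CC^*$,
\begin{align*}
s_k(\Sym^nE_\tau)&\geq\frac{N}{N+ck}\,(G-1)k(N-k),\\
s_k(\Sym^nE_\tau)&\geq (G-1)k(N-k)-\nu\lfloor c^2k^2/4\rfloor .
\end{align*}
\end{prop}

\begin{proof}
We first specify the values of $\tau$ to be excluded. Fix integers $0\leq b_v\leq N-k$ for the components and $0\leq\delta_q\leq k$ for the nodes. Let $Z(b,\delta)$ be the variety parameterizing
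\begin{itemize}
\item a number $\tau\in\CC^*$,
\item a subspace $W_v\subset U_n$ of dimension $k+b_v$ for each component $X_v$,
\item a subspace $A_h\subset W_v$ of dimension $k$ for each branch $h$ on $X_v$,
\end{itemize}
subject to $\dim(\gamma_q(\tau)A_h+A_{h'})\leq k+\delta_q$ at each node.

Suppose the projection $Z(b,\delta)\to\CC^*$ has infinite image. Then it is dominant, so $Z(b,\delta)$ has a $\KK$-point lying over the element $\tau\in\KK^*$. Take the limits of the corresponding subspaces, and consider the sum of $w_{p_h}(A_h^0)$ over all branches $h$. Grouping the branches by node and using Lemma~\ref{lem:edge} bounds this sum below. Grouping them by component and using Lemma~\ref{lem:vertex} bounds it above. We get
\[
\sum_q\bigl(k(N-k)-N\delta_q\bigr)\leq\sum_v\bigl(k(N-k)+Nb_v+b_v(ck-b_v)\bigr).
\]
With $\beta:=\sum_vb_v+\sum_q\delta_q$, this reads
\begin{equation}\label{key}
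N\beta+\sum_vb_v(ck-b_v)\geq(G-1)k(N-k).
\end{equation}
There are finitely many $(b,\delta)$. Thus, for $\tau$ outside a finite set, \eqref{key} holds whenever $Z(b,\delta)$ has a point over $\tau$. Fix such a $\tau$.

Let $S\subset\Sym^nE_\tau$ be a subsheaf of rank $k$. Let $S_v\subset U_n\otimes\O_{X_v}$ be the saturation of the image of $S|_{X_v}$. It is a rank $k$ subbundle, of degree $-d_v$ say. Let $A_h\subset U_n$ be its fiber at the branch $h$, and let $W_v\subset U_n$ be the span of all its fibers. Define $b_v$ and $\delta_q$ by
\[
\dim W_v=k+b_v,\qquad\dim(\gamma_q(\tau)A_h+A_{h'})=k+\delta_q .
\]
These data form a point of $Z(b,\delta)$ over $\tau$, so \eqref{key} holds.

By the definition of $W_v$, the map $W_v^\lor\to H^0(X_v,S_v^\lor)$ is injective. The bundle $S_v^\lor$ on $X_v\cong\PP^1$ is globally generated, so it has $k+d_v$ independent sections. Hence $b_v\leq d_v$; this is \cite[Lemma~1]{Buc}.

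The sheaf $S$ is contained, with finite colength, in the kernel of the surjection of sheaves
\[
\bigoplus_vS_v\longrightarrow\bigoplus_q\bigl(\gamma_q(\tau)A_h+A_{h'}\bigr),\qquad\sigma\longmapsto\bigl(\gamma_q(\tau)\sigma(h)-\sigma(h')\bigr)_q ,
\]
whose target is supported at the nodes. Therefore
\[
\chi(S)\leq\sum_v(k-d_v)-\sum_q(k+\delta_q)\leq k(1-G)-\beta .
\]
As $\chi(\Sym^nE_\tau)=N(1-G)$, we conclude that
\[
k\chi(\Sym^nE_\tau)-N\chi(S)\geq N\beta .
\]
It remains to bound $N\beta$ using \eqref{key}. The estimate $\sum_vb_v(ck-b_v)\leq ck\beta$ gives the first assertion, and the estimate $b_v(ck-b_v)\leq\lfloor c^2k^2/4\rfloor$ gives the second.
\end{proof}

\section{Maximal subbundles}

The bundles $E_\tau$ have degree zero, and twisting by a line bundle does not change the parity of the degree. We will obtain bundles of odd degree by descent.

\subsection{Odd degree}
Let $\Gamma$ be the Klein four group, acting on $\PP^1$ by $z\mapsto\pm z^{\pm1}$. Its preimage $\widetilde\Gamma$ in $SL(U)$ is the quaternion group. The points of $\PP^1$ with nontrivial stabilizer form three orbits,
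\[
O_1=\{0,\infty\},\qquad O_2=\{1,-1\},\qquad O_3=\{i,-i\}.
\]
For $p$ in one of them, let $\bar p$ be the other point of the orbit, and let $\lambda_p\in U$ be a nonzero form vanishing at $p$.

\begin{lem}\label{lem:klein}
There is a framed graph curve $X$ of valence $6$ with $2g-2$ components, and a smoothing of $X$ over $\CC[[t]]$ with geometric generic fiber $Y$, having the following properties.
\begin{enumerate}
\item $\Gamma$ acts freely on $Y$, and $Y/\Gamma$ has genus $g$.
\item For every $\tau\in\CC^*$, a twist of $E_\tau$ by a line bundle extends to a bundle on the smoothing whose restriction to $Y$ is the pullback of a bundle of odd degree on $Y/\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a cycle of length $2g-2$ and double every second edge. The result is a connected trivalent graph without loops. Color its edges $1,2,3$ so that the three edges at each vertex have different colors, and orient the edges arbitrarily.

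We build two curves, each with one copy of $\PP^1$ for every vertex. For the first, given an edge from $v$ to $v'$ of color $j$, glue $(v,p)$ to $(v',p)$ for both $p\in O_j$. The second is built in the same way, except that along one chosen edge of color $3$ we glue $(v,p)$ to $(v',\bar p)$. Let $X$ be either curve. It is a graph curve of valence $6$, and $\Gamma$ acts on it, preserving each component.

At a node, let $h=(v,p)$ be the branch at the source of the edge, and let $h'$ be the other branch. Put
\[
(x_h,y_h)=(\lambda_p,\lambda_{\bar p}),\qquad(x_{h'},y_{h'})=(\lambda_{\bar p},\lambda_p).
\]
On each component the six forms $x_h$ vanish at the six points of $O_1\cup O_2\cup O_3$, so this is a framing. The gluing map at this node is the automorphism $\pi_p$ of $U$ that multiplies $\lambda_p$ by $\tau$ and fixes $\lambda_{\bar p}$. For $\alpha\in\widetilde\Gamma$ we have $\alpha\pi_p\alpha^{-1}=\pi_{\alpha p}$. Hence the action of $\widetilde\Gamma$ on $U$ linearizes $E_\tau$, with the central element $-1$ acting by $-1$.

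There is also a $\Gamma$-equivariant map $f:X\to\PP^1$. On the first curve, take the identity on every component, so that $\deg f=2g-2$. On the second, take $z\mapsto z^3$ on the component at one end of the chosen edge and the identity elsewhere, so that $\deg f=2g$. This is well defined because $z\mapsto z^3$ commutes with $\Gamma$, fixes $O_1$ and $O_2$ pointwise, and exchanges the two points of $O_3$. The line bundle $f^*\O(1)$ is $\widetilde\Gamma$-linearized, again with $-1$ acting by $-1$. Thus
\[
F:=E_\tau\otimes f^*\O(1)
\]
is $\Gamma$-linearized. Its degree is $4(g-1)$ on the first curve and $4g$ on the second. From now on let $X$ be the curve for which $(\deg F)/4$ is odd.

Next we smooth $X$ equivariantly. The curve $X$ is stable, so $\Gamma$ acts on its smooth universal deformation space. The fixed locus is smooth, with tangent space $\Ext^1(\Omega_X,\O_X)^\Gamma$. This tangent space surjects onto the invariants in $\bigoplus_qT_h\otimes T_{h'}$, the space of first order deformations of the nodes. The stabilizer of a node is generated by an involution acting by $-1$ on both tangent lines $T_h$ and $T_{h'}$, hence trivially on their tensor product. So some invariant vector is nonzero at every node. A formal arc in the fixed locus tangent to this vector gives a projective smoothing $\mathcal X\to\Spec\CC[[t]]$ with regular total space and a fiberwise action of $\Gamma$.

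The fixed points in $X$ of an involution in $\Gamma$ are nodes. At such a node the involution acts by $-1$ on the tangent space $T_h\oplus T_{h'}$ of $\mathcal X$, so the node is an isolated fixed point of $\mathcal X$. By properness, $\Gamma$ acts freely on $Y$. By \eqref{genus} the genus $G$ of $Y$ satisfies $G-1=4(g-1)$, which proves (1).

The obstructions to lifting $F$ equivariantly, order by order in $t$, lie in $H^2(X,F^\lor\otimes F)^\Gamma=0$. By Grothendieck's existence theorem, $F$ therefore extends to a $\Gamma$-linearized bundle on $\mathcal X$. Its restriction to $Y$ descends to a bundle of degree $(\deg F)/4$ on $Y/\Gamma$, which proves (2).
\end{proof}

\subsection{Uniform stability}

\begin{thm}\label{thm:main}
Let $(C,E)\in\mathcal B_{g,d}$ be very general. For all $1\leq k\leq n$, with $\ell=\min(k,N-k)$,
\begin{align}
s_k(\Sym^nE)&\geq\frac{N}{N+c\ell}\,(g-1)k(N-k),\label{first}\\
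s_k(\Sym^nE)&\geq(g-1)\bigl(k(N-k)-\epsilon(\ell)\bigr).\label{second}
\end{align}
Here $c=1$ and $\epsilon(\ell)=2\lfloor\ell^2/4\rfloor$ if $d$ is even, while $c=4$ and $\epsilon(\ell)=2\ell^2$ if $d$ is odd. In particular, every nonzero proper subbundle $S\subset\Sym^nE$ satisfies
\[
\mu(\Sym^nE/S)-\mu(S)\ \geq\ \begin{cases}2(g-1)/3&\text{if $d$ is even,}\\ (g-1)/3&\text{if $d$ is odd.}\end{cases}
\]
\end{thm}

\begin{proof}
Fix $n$ and $k$. By \eqref{duality} we may assume $k=\ell$. By Lemma~\ref{lem:semicontinuity}(1), the two inequalities define an open substack of $\mathcal B_{g,d}$. Since $\mathcal B_{g,d}$ is irreducible and there are countably many $(n,k)$, it suffices to show that this substack is nonempty. For this it is enough to find a point of it over an extension field of $\CC$. Twisting by line bundles shows that only the parity of $d$ matters.

Suppose $d$ is even. Let $X$ be the graph curve of valence $3$ whose dual graph is the trivalent graph used in Lemma~\ref{lem:klein}. It has $\nu=2g-2$ and $G=g$. Choose any framing, choose $\tau$ as in Proposition~\ref{prop:graph}, and choose a smoothing of $X$ over $\CC[[t]]$. Since $H^2(X,E_\tau^\lor\otimes E_\tau)=0$, the bundle $E_\tau$ extends to the smoothing. By Lemma~\ref{lem:semicontinuity}(2) and Proposition~\ref{prop:graph} with $c=1$, the resulting degree zero bundle on the geometric generic fiber satisfies \eqref{first} and \eqref{second}.

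Suppose $d$ is odd. Take $X$ and $Y$ from Lemma~\ref{lem:klein}, so that $c=4$, $\nu=2g-2$ and $G-1=4(g-1)$. Choose $\tau$ as in Proposition~\ref{prop:graph}. Let $E$ be the bundle of odd degree on $Y/\Gamma$ given by the lemma, and let $E_Y$ be its pullback to $Y$. Pulling back a subbundle multiplies \eqref{gap} by $4$. Together with Lemma~\ref{lem:semicontinuity}(2), this gives
\[
4s_k(\Sym^nE)\geq s_k(\Sym^nE_Y)\geq s_k(\Sym^nE_\tau).
\]
Dividing the bounds of Proposition~\ref{prop:graph} by $4$ yields \eqref{first} and \eqref{second}.

The last assertion follows from \eqref{gap} and \eqref{first}, because $\ell\leq N/2$.
\end{proof}

By Theorem~\ref{thm:hirschowitz} with $k=\lfloor N/2\rfloor$ and $n\to\infty$, no bound on the difference of slopes that is uniform in $n$ can exceed $g-1$.

\subsection{The exact degree}
Write $e_{n,k}$ for the largest degree of a rank $k$ subbundle of $\Sym^nE$. Since $\mu(\Sym^nE)=nd/2$, we have
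\begin{equation}\label{enk}
s_k(\Sym^nE)/N=knd/2-e_{n,k}.
\end{equation}

\begin{thm}\label{thm:exact}
Let $(C,E)\in\mathcal B_{g,d}$ be very general, let $k\geq1$, and suppose $n\geq6k^2(g-1)$. Then $s_k(\Sym^nE)$ and $s_{N-k}(\Sym^nE)$ take the generic value, and
\[
e_{n,k}=\lfloor knd/2\rfloor-k(g-1).
\]
Thus $\Quot^{k,e}\Sym^nE$ is nonempty if and only if its expected dimension is nonnegative. If $d$ is even, the same conclusions hold for $n\geq\frac32k^2(g-1)$.
\end{thm}

\begin{proof}
Let $\sigma$ be the number \eqref{enk}, which lies in $\frac12\ZZ$. By \eqref{second} and Theorem~\ref{thm:hirschowitz},
\[
k(g-1)-\frac{(g-1)(k^2+\epsilon(\ell))}{N}\ \leq\ \sigma\ <\ k(g-1)+1 .
\]
We have $k^2+\epsilon(\ell)\leq3k^2$, so the fraction is less than $\frac12$. Hence $\sigma\geq k(g-1)$. If $d$ is even, then $\sigma\in\ZZ$ and $k^2+\epsilon(\ell)\leq\frac32k^2$. Under the weaker hypothesis the fraction is then less than $1$, and again $\sigma\geq k(g-1)$.

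So $\lfloor\sigma\rfloor=k(g-1)$, which gives the formula for $e_{n,k}$. Moreover $s_k=N\sigma\geq(g-1)k(N-k)$, so $s_k$ takes the generic value. By \eqref{duality}, so does $s_{N-k}$.
\end{proof}

No generality is asked of the bundle $F$ in the next statement.

\begin{corollary}\label{cor:vanishing}
Let $(C,E)$ be very general, let $F$ be any semistable bundle of rank $r$ on $C$, and let $n\geq6r^2(g-1)$. Put $V=F\otimes\Sym^nE$. Then $H^0(C,V)=0$ if $\chi(V)<0$, and $H^1(C,V)=0$ if $\chi(V)>0$.
\end{corollary}

\begin{proof}
A nonzero section of $V$ is a nonzero map $F^\lor\to\Sym^nE$. Its image has rank at most $r$, so by Theorem~\ref{thm:exact} its slope is at most $nd/2-(g-1)$. By semistability its slope is at least $-\mu(F)$. Hence $\mu(V)\geq g-1$, that is, $\chi(V)\geq0$. The second assertion follows from the first, applied to $F^\lor\otimes\omega_C\otimes(\det E)^{-n}$, by Serre duality.
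\end{proof}

\section{$T$ fixed curves and pairs}\label{section:pairs}

Let $T=\CC^*$ scale the fibers of the threefold $E=\Spec_C\Sym^*E^\lor$. Let $P_\chi(E,b)$ be the space of stable pairs \cite{PT} on this threefold with Euler characteristic $\chi$ and class $b[C]$, and let $\chi_b$ be the least $\chi$ for which it is nonempty. The Euler characteristic of a pair is that of its Cohen--Macaulay (CM) support curve plus the length of its cokernel. So $\chi_b$ is the minimum of $\chi(\O_Z)$ over the proper CM curves $Z$ in class $b[C]$, and $P_{\chi_b}(E,b)$ parameterizes the curves attaining it \cite[\S3.3]{Gil}.

Every $b\geq1$ can be written uniquely as
\[
b=\binom{n+1}2+k,\qquad0\leq k\leq n .
\]
A rank $k$ subbundle $S\subset\Sym^nE$ defines a $T$ fixed CM curve $Z_S$ in class $b[C]$, with
\[
\O_{Z_S}=\O_C\oplus E^\lor\oplus\dots\oplus\Sym^{n-1}E^\lor\oplus S^\lor .
\]
For $b=2$ this is the double curve of \cite[Proposition~5.1]{Gil}. Set $e_{n,0}=0$.

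\begin{thm}
Let $(C,E)\in\mathcal B_{g,d}$ be very general, with $d<-2g$. The $T$ fixed points of $P_{\chi_b}(E,b)$ are the curves $Z_S$ with $S$ a maximal rank $k$ subbundle of $\Sym^nE$, and
\[
\chi_b=b(1-g)-d\,\frac{n^3-n}6-e_{n,k}.
\]
In particular, if $n\geq6k^2(g-1)$ then
\[
\chi_b=\binom{n+1}2(1-g)-d\,\frac{n^3-n}6-\Bigl\lfloor\frac{knd}2\Bigr\rfloor .
\]
\end{thm}

\begin{proof}
For a subbundle $S\subset\Sym^jE$ of rank $r$, put $\sigma(S)=rjd/2-\deg S$. This is nonnegative by Theorem~\ref{thm:main}. Let $\sigma(r)$ be its minimum over the rank $r$ subbundles of $\Sym^nE$, for $0\leq r\leq N$. We claim that
\begin{equation}\label{lipschitz}
|\sigma(r+1)-\sigma(r)|\leq g .
\end{equation}
For $r\geq1$, Theorem~\ref{thm:hirschowitz} shows that a bundle $S$ of rank $r+1$ contains a rank $r$ subbundle $S'$ with $\deg S'\geq r(\deg S-g)/(r+1)$. If $S\subset\Sym^nE$, then $\sigma(S')\leq\sigma(S)+g$. Thus $\sigma(r)\leq\sigma(r+1)+g$, and this is trivially true for $r=0$ as well. The other half of \eqref{lipschitz} follows from the symmetry $\sigma(r)=\sigma(N-r)$.

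The pullback of $E$ to any smooth finite cover of $C$ is semistable of negative degree, so it has no nonzero sections. Hence every proper CM curve $Z$ in the threefold is supported on the zero section. Filter $\O_Z$ by the powers of the ideal of the zero section, take the associated graded algebra, and divide by its torsion. This produces a $T$ fixed CM curve in the same class without increasing $\chi$. So $\chi_b$ may be computed from $T$ fixed curves.

A $T$ fixed CM curve has $\O_Z=\bigoplus_jS_j^\lor$, for subbundles $S_j\subset\Sym^jE$ whose ranks $r_j$ sum to $b$. Therefore
\[
\chi(\O_Z)=b(1-g)-\frac d2\sum_jjr_j+\sum_j\sigma(S_j).
\]
Let $r_j^0$ be the ranks for a curve $Z_S$, namely $j+1$ for $j<n$, then $k$ for $j=n$, and $0$ for $j>n$. Then $\sum_jjr_j^0=(n^3-n)/3+nk$. Since $r_j\leq r_j^0$ for $j<n$ and $r_j\geq r_j^0$ for $j>n$,
\[
t:=\sum_jj(r_j-r_j^0)=\sum_j(j-n)(r_j-r_j^0)\geq\sum_{j\neq n}|r_j-r_j^0|\geq|r_n-k| .
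\]
By \eqref{lipschitz} we get $\sigma(S_n)\geq\sigma(k)-gt$, and so
\[
\chi(\O_Z)\geq b(1-g)-d\,\frac{n^3-n}6-e_{n,k}+\Bigl(-\frac d2-g\Bigr)t .
\]
The coefficient of $t$ is positive. Hence the minimum is attained exactly when $t=0$ and $S_n$ is maximal. The last formula follows from Theorem~\ref{thm:exact} if $k\geq1$, and is immediate if $k=0$.
\end{proof}

\section{Computations}

\subsection{Degree zero}
Let $d=0$, so that $s_k=-Ne_{n,k}$ is a multiple of $N$. Let $\rho$ be the remainder of $(g-1)k^2$ modulo $N$. The generic value of $s_k$ is then $(g-1)k(N-k)+\rho$. By \eqref{second}, the bundle $\Sym^nE$ attains it whenever
\[
\rho+2(g-1)\lfloor\ell^2/4\rfloor<N .
\]
For $g=2$ and $k=2$ this gives $e_{3,2}=-1$, and $e_{n,2}=-2$ for all $n\geq6$.

In middle ranks \eqref{first} is the better estimate. For $g=2$, $n=99$ and $k=50$, it combines with Theorem~\ref{thm:hirschowitz} to give
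\[
-25\leq e_{99,50}\leq-17 .
\]
Stability alone gives only $e_{99,50}\leq-1$.

\subsection{A pencil of cubics}\label{section:loss}
In even degree, the generic value would follow for all $n$ and $k$ if the term $b(k-b)$ could be dropped from Lemma~\ref{lem:vertex} when $m=3$ and the $A_i$ lie on a rational curve of degree $b$ in the Grassmannian. This term cannot be dropped. Take $n=3$ and $k=2$, put $\phi=xy(x+y)$, and let
\[
A_1=\langle\phi,x^3\rangle,\qquad A_2=\langle\phi,y^3\rangle,\qquad A_3=\langle\phi,(x+y)^3\rangle .
\]
Because $(x+y)^3=x^3+y^3+3\phi$, these three planes lie on a line in the Grassmannian, so $b=1$. They have vanishing orders $(1,3)$ at the zeros of $x$, $y$ and $x+y$ respectively. The total weight is therefore $9$, whereas $k(N-k)+Nb=8$.

This example concerns a single component of the degenerate curve, and does not produce an unexpected subbundle on a smooth curve. Whether $s_k(\Sym^nE)$ takes the generic value for every $n$ and $k$ remains open.

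\end{document}
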